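\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Improper Affine Spheres from a Singular Point]{Center-Chord and Special Improper Affine Spheres\\ from a Single Singular Point}
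\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Center-chord and special improper affine spheres (IAS) are the solutions of the Monge-Amp\`ere equation in $2n$ variables that come from special para-K\"ahler and special K\"ahler geometry. They depend on functions of $n$ variables, whereas the general solution depends on functions of $2n-1$ variables. We prove that, for $n\geq 9$, one singular point can force a solution into these classes: a real analytic IAS whose Blaschke metric vanishes at a point, with general jet of order three, is center-chord or special. So are all of its analytic deformations, including those that remove the point. We also prove that the two canonical IAS of a general Lagrangian submanifold $L$ are the only IAS of any kind having $L$ as a shell. The proofs rest on the fact that a general cubic form in at least nine variables has no nonlinear harmonic polynomials.
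\end{abstract}

\maketitle

\section{Introduction}

The graph of a function $F$ on an open subset of $E=\R^m$ is an improper affine sphere (IAS) with vertical affine normal when
\begin{equation}\label{MA}
\det(D^2F)=\mbox{constant}\neq0 .
\end{equation}
To allow singularities one works with \emph{improper affine maps} (\cite{Mar}), also called geometric solutions of \eqref{MA} (\cite{IM}). These are maps $\phi=(x,f):M\to E\times\R$, with $\dim M=m$, having a co-normal $y:M\to E^*$ such that $df=\langle y,dx\rangle$, the pair $(x,y)$ is an immersion, and $y^*\mathrm{vol}=c\,x^*\mathrm{vol}$ for a constant $c\neq0$. The Blaschke metric extends to the singular points as $h=\langle dy,dx\rangle$. In this paper $M$ is connected and all maps are real analytic.

For $m=2$ equation \eqref{MA} is integrable: its solutions are built from two planar curves or from one holomorphic function. Both constructions extend to $m=2n$. A pair of Lagrangian submanifolds of $\R^{2n}$ gives a \emph{center-chord}, or special para-K\"ahler, IAS (\cite{CLS},\cite{CDR1}). A complex Lagrangian submanifold of $\C^{2n}$ gives a \emph{special} IAS, which is a special K\"ahler manifold (\cite{BC}). In \cite{CDR2}, Craizer, Domitrz and Rios attached to each Lagrangian submanifold $L$ one canonical IAS of each type, $\phi_{cc}(L)$ and $\phi_{sp}(L)$. Continuing \cite{DMR}, they studied the singularities of these IAS along $L$, with a view to understanding the solutions of \eqref{MA} that are singular along a Lagrangian submanifold.

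For $n\geq2$ these two classes are very small. They depend on two functions of $n$ variables, while the Cauchy-Kovalevskaya theorem gives solutions of \eqref{MA} depending on two functions of $2n-1$ variables. The same theorem shows that no finite jet at a regular point can force a solution into either class. Accordingly, the characterizations in \cite{BC} and \cite{CDR1} require a tensor identity to hold at every point. One would therefore expect the singularities of center-chord and special IAS to be shared by many other solutions. We show that, in high dimensions, the opposite is true for the most degenerate of these singularities.

We call $p\in M$ a \emph{null point} if $h(p)=0$. For a center-chord IAS this means that the two Lagrangian submanifolds have parallel tangent spaces, and every point of $L$ is a null point of $\phi_{cc}(L)$ and $\phi_{sp}(L)$. At a null point the Jacobian of $x$ vanishes to order at least $m/2$. We call the null point \emph{ordinary} if $m=2n$, the order is exactly $n$, and the initial form of the Jacobian has a surface section with the same singularities as a generic symmetric determinant (Definition \ref{ordinary}). For $n\geq 4$, an IAS always agrees to third order at such a point with a center-chord or special one (Proposition \ref{jet}). Its jet is then described by a pair of cubic forms $(C^+,C^-)$ in $n$ variables, which are real or complex conjugate.

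A form, or a pair of forms, is called \emph{general} if in some linear coordinates its coefficients are algebraically independent over $\Q$. Almost every real form, real pair and conjugate pair is general.

\begin{theorem}\label{main}
Let $n\geq9$ and let $\phi$ be an improper affine map of dimension $2n$ with an ordinary null point at which $(C^+,C^-)$ is general. Then $\phi$ is a center-chord or a special IAS, with respect to some constant symplectic form on $E$.
\end{theorem}

No symplectic form appears in the hypothesis. A condition on a jet of order three, at one point, makes a solution of the scalar equation \eqref{MA} satisfy an overdetermined integrable system everywhere.

Null points occur in codimension $n(n+1)/2>2n$, so a generic perturbation removes them. The conclusion survives nevertheless.

\begin{theorem}\label{deform}
Let $\phi$ be as in Theorem \ref{main} and let $\phi_\tau$ be any analytic family of improper affine maps of $M$ with $\phi_0=\phi$. Then, for all small $\tau$, $\phi_\tau$ is center-chord if $\phi$ is center-chord, and special if $\phi$ is special.
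\end{theorem}

In this sense the two integrable classes make up entire components of the space of singular solutions of \eqref{MA}.

Our third result concerns the affine Bj\"orling problem. Say that a Lagrangian submanifold $L\subset E$ is a \emph{shell} of $\phi$ if $x$ maps a submanifold $N\subset M$ diffeomorphically onto $L$ and, at the points of $N$, we have $f=0$, $y=0$ and $\operatorname{rank}dx=n$. The two canonical IAS have $L$ as a shell, and it is shown in \cite{CDR2} that no other center-chord or special IAS for the given symplectic form does. Uniqueness among \emph{all} IAS was known for $n=1$ (\cite{ACG},\cite{Mil}). It is false for $n=2$ (Example \ref{product}), but it holds again in high dimensions.

\begin{theorem}\label{shell}
Let $n\geq9$ and let $L\subset\R^{2n}$ be a connected analytic Lagrangian submanifold. Assume that near one of its points, in affine symplectic coordinates, $L$ is the graph of $dS$, where $S=C+O(4)$ and $C$ is a general cubic form. Then every improper affine map with $c=\pm1$ that has $L$ as a shell coincides near $N$ with $\phi_{cc}(L)$ or with $\phi_{sp}(L)$.
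\end{theorem}

Thus, for a general $L$, the singularities on shell studied in \cite{CDR2} are not a special case: they are the only way in which a solution of \eqref{MA} can have $L$ as a shell.

The reason for these results is that all coefficients of the linearized equation vanish at a null point, to order $n-1$. On Taylor series this equation raises degrees and becomes overdetermined. Its polynomial solutions are governed by the operator $\tr((C'')^{-1}\psi'')$ of a cubic form $C$, and the heart of the paper is Theorem \ref{harm}, which says that this operator has no nonlinear polynomial solutions. That statement is false for $n=3,4,5$. We do not claim that the bound $n\geq9$ is optimal (Remark \ref{low}).

This paper is organized as follows:

In section 2, we recall the description of IAS by generating functions, collect some facts on symmetric determinants, and find the jet of order three at an ordinary null point.

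In section 3, we state Theorem \ref{harm} and use it to determine the polynomial solutions of the linearized equation.

Then, in section 4, we prove Theorems \ref{main}, \ref{deform} and \ref{shell}, and discuss their hypotheses.

Finally, section 5 contains the proof of Theorem \ref{harm}.

\section{Null points of improper affine maps}

\subsection{Center-chord and special IAS}

Write $E=\R^n\times\R^n$, with its canonical symplectic form $\omega$, and let $\hat y:M\to E$ correspond to $y$ through $\langle y,\cdot\rangle=\omega(\cdot,\hat y)$. By \cite[Section 4]{CDR1}, $\phi$ is center-chord ($\kappa=1$) or special ($\kappa=-1$) exactly when
\begin{equation}\label{integrable}
x^*\omega+\kappa\,\hat y^*\omega=0 .
\end{equation}
The corresponding Lagrangian submanifolds are the images of $x\pm\sqrt\kappa\,\hat y$. By analyticity, \eqref{integrable} holds on $M$ once it holds near a point.

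A function $g(u,v)$, $u,v\in\R^n$, is a \emph{generating function} of $\phi$ if locally
\[
x=(u,g_v),\qquad y=(g_u,-v),\qquad f=g-v\cdot g_v .
\]
Then $\hat y=(v,g_u)$, and \eqref{MA} says that $\det g_{uu}$ is a constant multiple of $\det g_{vv}$. Condition \eqref{integrable} becomes
\[
\Box g:=g_{uu}-\kappa g_{vv}=0,\qquad g_{uv}\mbox{ is symmetric}.
\]
We call such a function \emph{pluriharmonic}. It is the sum of a function of $s=u+\sqrt\kappa\,v$ and a function of $t=u-\sqrt\kappa\,v$. Differentiating the equation $\Box g=0$ shows that it makes the skew part of $g_{uv}$ constant. Hence a solution of $\Box g=0$ without quadratic terms is pluriharmonic. The canonical IAS of the graph of $dS$ are generated by
\begin{equation}\label{canonical}
g_{cc}=\tfrac12\big(S(u+v)-S(u-v)\big),\qquad g_{sp}=\operatorname{Im}S(u+iv).
\end{equation}

\subsection{Symmetric matrices of linear forms}

We denote by $\adj A$ the adjugate of a matrix $A$. We shall repeatedly use the following theorem of Goto-Tachibana \cite{GT} and J\'ozefiak \cite{Joz}.

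\begin{theorem}\label{syz}
Let $A$ be a symmetric $n\times n$ matrix over a complex polynomial ring, whose minors of order $n-1$ generate an ideal of height $3$.
\begin{enumerate}
\item A symmetric polynomial matrix $T$ satisfies $\tr(\adj A\cdot T)=0$ if and only if $T=AX+X^TA$ for a polynomial matrix $X$ with $\tr X=0$.
\item If $AX+X^TA=0$, then $X=MA$ for a skew polynomial matrix $M$.
\end{enumerate}
\end{theorem}

When $A$ is linear and $T$ is homogeneous, $X$ can be taken homogeneous. In particular a constant $T$ as in (1) is zero.

\begin{definition}\label{ordinary}
A form of degree $n$ on a complex vector space $W$ is \emph{ordinary} if, for some $4$-dimensional subspace $W_0$, it defines a surface in $\mathbb P(W_0)$ whose singularities are exactly $\binom{n+1}{3}$ ordinary double points.
\end{definition}

The symmetric matrices of corank at least $2$ form a variety of codimension $3$ and degree $\binom{n+1}{3}$ (\cite{HT}). For each $v\neq0$ the map $C\mapsto C''(v)$ from cubic forms to symmetric matrices is onto. By Bertini's theorem, $\det C''$ is therefore ordinary for a general cubic form in $n\geq4$ variables (see also \cite{BFP}).

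The next lemma is proved by the usual method of cokernel sheaves (\cite{Bea}). For quartic surfaces, item (3) is \cite[Proposition 11]{BHORS}.

\begin{lemma}\label{unique}
Let $A$ be a symmetric $n\times n$ matrix of linear forms on $W$, $n\geq 4$, with ordinary determinant.
\begin{enumerate}
\item $A$ satisfies the hypothesis of Theorem \ref{syz}.
\item If $P_1A=AP_2$ with $P_1,P_2$ constant, then $P_1=P_2$ is scalar.
\item If $B$ is another symmetric matrix of linear forms and $\det B$ is a nonzero multiple of $\det A$, then $B=P^TAP$ for a constant matrix $P$, unique up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset\mathbb P(W_0)$ be the nodal surface. The corank of $A$ is $1$ at smooth points of $Y$ and at most $2$ at the nodes, which gives (1). On a smooth plane section of $Y$ the cokernel of $A:\mathcal O(-1)^n\to\mathcal O^n$ is a line bundle. The pair $(P_1,P_2)$ induces an endomorphism of it, necessarily a scalar, and (2) follows.

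At a node of corank $2$, the matrix reduces locally to a $2\times2$ matrix with entries $a,b,b,c$, and $a,b,c$ are local coordinates because $ac-b^2$ has a node. So the scheme of corank $2$ is reduced. Its length is $\binom{n+1}3$, hence $A$ has corank $2$ at every node, and the same is true of $B$.

The cokernels $\mathcal F_A$ and $\mathcal F_B$ are thus reflexive sheaves of rank one on $Y$ that fail to be locally free exactly at the nodes. The adjugate matrices identify the reflexive square of each with $\mathcal O_Y(n-1)$. The local class group of a node has order $2$, so $(\mathcal F_A\otimes\mathcal F_B^\vee)^{\vee\vee}$ is a line bundle with trivial square. It is trivial, because $Y$ is simply connected by the Lefschetz theorem. Lifting an isomorphism $\mathcal F_A\simeq\mathcal F_B$, we get $P_1A=BP_2$ on $W_0$, with $P_1,P_2$ constant and invertible. Then $P_2^TP_1A=P_2^TBP_2=AP_1^TP_2$, so $P_2^TP_1$ is scalar by (2). Hence $B=P^TAP$ on $W_0$.

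Fix a hyperplane $W_1\subset W_0$ that cuts a smooth curve on $Y$. By the proof of (2), $P$ is determined up to sign by the restrictions to $W_1$. The argument above applies to $W_1+\C w$ for all $w$ in an open set, since $A$ is transversal to the corank $2$ locus at the nodes. It gives $B(w)=P^TA(w)P$ with the same $P$.
\end{proof}

\subsection{The jet at a null point}

If $h(p)=0$, the images of $dx_p$ and $dy_p$ annihilate each other. So the tangent space of $(x,y)$ at $p$ is $U\times U^\perp$ for a subspace $U\subset E$, and $dx_p$, $dy_p$ have coranks $m-\dim U$ and $\dim U$. Their Jacobians are proportional, hence vanish to order at least $m/2$, and equality forces $\dim U=m/2$.

\begin{proposition}\label{jet}
Let $p$ be an ordinary null point and $n\geq4$. In suitable affine coordinates, and after subtracting an affine function of $x$ from $f$, the map $\phi$ has a generating function $g=g_3+g_4+\cdots$ at $p$, with $g_d$ homogeneous of degree $d$, such that for some $\kappa=\pm1$
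\begin{equation}\label{eqg}
\det g_{uu}=\det(\kappa g_{vv}),\qquad g_3=\frac{C^+(s)-C^-(t)}{2\sqrt\kappa}.
\end{equation}
The cubic forms $C^\pm$ are real if $\kappa=1$ and conjugate if $\kappa=-1$.
\end{proposition}

\begin{proof}
Take $x(p)=0$, $y(p)=0$, $f(p)=0$ and $U=\R^n\times0$. Then $(u,v)$ are coordinates on $M$ and $g=O(3)$. The initial form of the Jacobian of $x$ is $\det (g_3)_{vv}$, and it is proportional to $\det(g_3)_{uu}$. By Lemma \ref{unique}, $(g_3)_{vv}=P^T(g_3)_{uu}P$ with $\overline P=\pm P$. So $P$ is real or purely imaginary, and a real linear change in the second factor of $E$ gives $\Box g_3=0$. This also determines the constant in the equation.
\end{proof}

\section{Polynomial solutions of the linearized equation}

In this section everything is over $\C$, so we may take $\kappa=1$. The linearization of \eqref{eqg} at $g_3$ is
\begin{equation}\label{lin}
\tr\Big(\adj\big((C^+)''(s)-(C^-)''(t)\big)\cdot\Box\psi\Big)=0 .
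\end{equation}
We often use \emph{semicontinuity}: the kernel of a linear system whose entries are polynomials over $\Q$ in the coefficients of some forms has its least dimension when the forms are general.

\subsection{Harmonic polynomials of a cubic form}

\begin{notation}
For a cubic form $C(v)$ we write $C_l$, $C_{lij}$ for its partial derivatives, $C_z=z\cdot\nabla C$, and $A=C''$. Linear forms are identified with their gradients. If $\det A\not\equiv0$, we put
\[
\Delta_C\psi=\tr(A^{-1}\psi''),
\]
and call $\psi$ \emph{harmonic} if $\Delta_C\psi=0$.
\end{notation}

\begin{theorem}\label{harm}
If $C$ is a general cubic form in $n\geq9$ variables, every harmonic polynomial has degree at most one.
\end{theorem}

The proof occupies section 5. For the rest of this section $n\geq9$ and $C$ is general. When $C^+=C^-=C$, equation \eqref{lin} reads
\begin{equation}\label{linshell}
\tr\big(\adj A(v)\cdot(\psi_{uu}-\psi_{vv})\big)=0 .
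\end{equation}

\begin{corollary}\label{cauchy}
A polynomial solution of \eqref{linshell} that is $O(|v|^2)$ is zero.
\end{corollary}

\begin{proof}
Its part of lowest degree in $v$ is harmonic for each $u$.
\end{proof}

\subsection{A prolongation lemma}

Let $\EE_1$ be the space of $2$-forms $\sum_l dC_l\wedge\mu^l$, where the $\mu^l$ are constant $1$-forms. Let $\EE_{k+1}$ be the space of $2$-forms with homogeneous coefficients of degree $k+1$ whose first partial derivatives all lie in $\EE_k$.

\begin{lemma}\label{prolong}
The space $\EE_2$ consists of the forms $\sum M^{lm}dC_l\wedge dC_m+\lambda\wedge dC$, with $M$ a constant skew matrix and $\lambda$ a constant $1$-form. The space $\EE_3$ consists of the forms $dC\wedge dC_z$, $z\in\C^n$. Finally, $\EE_4=0$.
\end{lemma}

\begin{proof}
The listed forms do belong to $\EE_2$ and $\EE_3$. Conversely, let $\varpi\in\EE_2$ and write $\partial_p\varpi=\sum_{l,k} \mu^l_{pk}\,dC_l\wedge dv_k$. The symmetry of $\partial_q\partial_p\varpi$ means that
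\begin{equation}\label{KN}
\sum_l\big(C_{lqj}\mu^l_{pk}-C_{lqk}\mu^l_{pj}-C_{lpj}\mu^l_{qk}+C_{lpk}\mu^l_{qj}\big)=0 .
\end{equation}
Exchanging $(q,p)$ with $(j,k)$ transposes the matrices $\mu^l$. So their symmetric parts and their skew parts satisfy \eqref{KN} separately.

Write the symmetric parts as $(Z^l)''$, where $Z$ is a quadratic map, and let $X$ be the Jacobian matrix of $Z$. Then \eqref{KN} says that the second derivatives of $AX+X^TA$ form a totally symmetric tensor. Thus $AX+X^TA=\psi''$ for a quartic form $\psi$. Adding $\lambda(v)v$ to $Z$ adds $2\lambda C$ to $\psi$ and $(n+1)\lambda$ to $\tr X$, so after such a change $\tr X=0$. Now $\psi$ is harmonic, hence zero, and Theorem \ref{syz} gives $Z=M\nabla C$ with $M$ skew.

Regard the skew parts as $2$-forms $W^l$. Skew-symmetrizing \eqref{KN} in $p,j,k$ gives $\sum_ldC_l\wedge W^l=0$. We claim that the only solutions are $W^l=dv_l\wedge\lambda$. By semicontinuity it is enough to check this for $6C=\sum v_i^3+\sum_{b=1}^3\ell_b^3$, where the $\ell_b=\sum\ell_{bi}v_i$ are general. Put $\theta_b=d\ell_b\wedge\sum_l\ell_{bl}W^l$. The coefficient of $v_i$ gives
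\[
dv_i\wedge W^i+\sum_b\ell_{bi}\theta_b=0 .
\]
Taking the $(j,k,m)$ component for three indices $i\notin\{j,k,m\}$, we get $\theta_b=0$. Hence $W^i=\sum_{k\neq i}\lambda_{ik}\,dv_i\wedge dv_k$. The $(i,j,k)$ component of $\theta_b$ is now the cyclic sum of $\ell_{bi}\ell_{bj}(\lambda_{jk}-\lambda_{ik})$. Its vanishing for $b=1,2,3$ gives $\lambda_{ik}=\lambda_{jk}$, which proves the claim.

Altogether $\mu^l_{pk}=\sum_mM^{lm}C_{mpk}+\lambda'_p\delta_{lk}+\delta_{lp}\lambda''_k$. The middle term does not contribute to $\partial_p\varpi$, so $\varpi$ has the stated form.

For $\varpi\in\EE_3$, write $\partial_p\varpi=\sum_{l<m}M_p^{lm}dC_l\wedge dC_m+\lambda_p\wedge dC$. The symmetry of $\partial_q\partial_p\varpi$ is a linear system in $(M_p,\lambda_p)$. For $6C=\sum v_i^3$ it gives $M_p^{qm}=0$ when $p,q,m$ are distinct, and $\lambda_p\wedge dv_q=M_q^{pq}\,dv_p\wedge dv_q$ when $p\neq q$. So $\lambda_p$ is a multiple of $dv_p$, and these multiples determine the solution. By semicontinuity $\dim\EE_3\leq n$, as required. The same cubic shows that an element of $\EE_2$ determines $(M,\lambda)$.

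Lastly, let $\varpi\in\EE_4$, with $\partial_p\varpi=dC\wedge dC_{z_p}$. Comparing the matrices $M$ of $\partial_q\partial_p\varpi$ and $\partial_p\partial_q\varpi$ gives $e_q\wedge z_p=e_p\wedge z_q$ for all $p,q$. Then $z_p=a_pe_p$ with $a_p=-a_q$ for $p\neq q$, so $z_p=0$.
\end{proof}

\subsection{General pairs of cubic forms}

A linear transformation $I+\tau\Xi$ of $E$ changes a generating function by $-\tau\langle y,\Xi x\rangle+O(\tau^2)$. When $\tr\Xi=0$, the function $\langle y,\Xi x\rangle$ therefore solves the linearized equation. In particular, for every skew matrix $M$, the quartic
\[
\psi_M=(g_3)_u\cdot M(g_3)_v=\tfrac12\nabla C^+(s)\cdot M\nabla C^-(t)
\]
solves \eqref{lin}. Call a homogeneous solution of degree $d\geq4$ \emph{standard} if it is pluriharmonic, or if $d=4$ and it is the sum of a pluriharmonic form and some $\psi_M$.

\begin{proposition}\label{linear}
If $n\geq9$ and $(C^+,C^-)$ is general, all homogeneous polynomial solutions of \eqref{lin} of degree $d\geq4$ are standard.
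\end{proposition}

\begin{proof}
We first study \eqref{linshell}. For a solution $\psi$ of degree $d$, put $b(u)=\psi_v(u,0)$ and $\varpi(\psi)=d(b\cdot du)$. Pluriharmonic polynomials realize any value of $\psi(u,0)$ together with any gradient $b$. So, by Corollary \ref{cauchy}, $\psi$ is pluriharmonic if and only if $\varpi(\psi)=0$.

Fix $u$, take the part of $\Box\psi$ that is linear in $v$, and apply Theorem \ref{syz}. We get
\[
\partial_i\partial_jb_k-\psi_{v_iv_jv_k}(u,0)=\sum_l\big(C_{kil}X^l_j+C_{kjl}X^l_i\big).
\]
Skew-symmetrizing in $j,k$ shows that the linear part of $\varpi(\psi)$ at $u$ lies in $\EE_1$. Hence $\varpi(\psi)\in\EE_{d-2}$.

The forms $\varpi(\psi_M)$ account for the first summand of $\EE_2$. The form $\lambda\wedge dC$ is $\varpi(\psi_\lambda)$, where
\[
\psi_\lambda=\lambda(u)\big(g_3+\tfrac2nC(v)\big),\qquad g_3=v\cdot\nabla C(u)+C(v).
\]
This is a solution of \eqref{linshell}, because $\Box\psi_\lambda=A(v)X+X^TA(v)$ with $X=u\lambda^T-\frac1n\lambda(u)I$.

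Now suppose that the proposition fails in degree $d$. Consider the pairs $(C+\eps B,\,C-\eps B)$, where $B(v)=v_1v_2v_3$. For them \eqref{lin} is
\begin{equation}\label{lineps}
\tr\big(\adj(A(v)+\eps B''(u))\cdot\Box\psi\big)=0 .
\end{equation}
By semicontinuity, the solutions of \eqref{lineps} over $\C(\eps)$ form a space of greater dimension than the standard ones, and so do their limits at $\eps=0$. So there is a solution $\psi^0+\eps\psi^1+\cdots$ with $\psi^0$ not standard. By Lemma \ref{prolong}, $d=4$ or $d=5$.

\smallskip\noindent\emph{The case $d=4$.} Standard solutions exist for every $\eps$, so we may assume that $\psi^0=\psi_\lambda$ with $\lambda\neq0$. Since $\tr X=0$, the terms of order $\eps$ in \eqref{lineps} give
\[
\tr\Big(\adj A(v)\cdot\big(\Box\psi^1-B''(u)X-X^TB''(u)\big)\Big)=0 .
\]
We may assume that $\psi^1(u,0)=0$. Let $\psi^1_j$ be the part of degree $j$ in $v$. The terms of lowest degree in $v$ give $(\psi^1_2)_{vv}=-B''(u)X-X^TB''(u)$, that is,
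\[
\psi^1_2=-2\lambda(v)\,v\cdot\nabla B(u)+\tfrac2n\lambda(u)\,u\cdot\nabla B(v).
\]
Thus $(\psi_2^1)_{uu}=\frac2n(\lambda B)''-(2+\frac2n)\lambda B''$, evaluated at $v$. Two degrees higher, the equation says that $\tr(\adj A\cdot((\psi_2^1)_{uu}-(\psi_4^1)_{vv}))=0$. By Theorem \ref{syz},
\[
\lambda B''-F''=AY+Y^TA
\]
for a quartic form $F(v)$ and a matrix $Y(v)$ of linear forms. Write the $l$-th row of $Y$ as $\nabla Z^l+W^lv$, with $W^l$ skew. Applying both sides to $v$, we find that $2\lambda\nabla B-2\sum C_lW^lv$ is a gradient. Euler's identity shows that it is the gradient of $\frac32\lambda B$. Hence all components of $\lambda\nabla B-3B\nabla\lambda$ lie in the ideal $(C_1,\dots,C_n)$.

For $6C=\sum v_i^3$, the $k$-th component is congruent to $-2\lambda_kB$ if $k\leq3$ and to $-3\lambda_kB$ if $k>3$. This forces $\lambda=0$. Since the quadrics $v_i^2$ have no linear syzygies, semicontinuity gives $\lambda=0$ for general $C$ too, a contradiction.

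\smallskip\noindent\emph{The case $d=5$.} Here $\varpi(\psi^0)=dC\wedge dC_z$ with $z\neq0$. Equation \eqref{lineps} does not involve $u_4$, so $\partial\psi/\partial u_4$ is a solution of degree $4$. The $2$-form of its limit is $dC_4\wedge dC_z+dC\wedge A(e_4)z$, and $A(e_4)z\neq0$. So this limit is not standard, which the previous case excludes.
\end{proof}

\section{Rigidity of center-chord and special IAS}

\subsection{Proof of Theorem \ref{main}}

Take $g$ as in Proposition \ref{jet}. Suppose that $\Box g_k=0$ for all $k<d$, where $d\geq4$. Then $g_{uu}=\kappa g_{vv}+\Box g_d+\cdots$, and the terms of lowest degree in \eqref{eqg} show that $g_d$ solves \eqref{lin}.

By Proposition \ref{linear}, $g_4$ is the sum of a pluriharmonic form and $(g_3)_u\cdot M(g_3)_v$. Taking real parts, we may assume that $M$ is real and skew. The unimodular map $(x',x'')\mapsto(x'+Mx'',x'')$ of $E$ preserves \eqref{eqg}. It replaces $g$ by $g-(g_3)_u\cdot M(g_3)_v+O(5)$. After this change $\Box g_4=0$, and Proposition \ref{linear} gives $\Box g_d=0$ for all $d\geq5$ by induction. So $g$ is pluriharmonic, and \eqref{integrable} holds on $M$. \qed

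\subsection{Proof of Theorem \ref{deform}}

Use coordinates in which the generating function $g$ of $\phi$ is pluriharmonic. We claim that every analytic solution $\psi$ of the linearization of \eqref{eqg} at $g$ is the sum of a pluriharmonic function and some $\langle y,\Xi x\rangle$ with $\tr\Xi=0$.

Both kinds of function are solutions, and the lowest homogeneous part $\psi_d$ of any solution satisfies \eqref{lin}. So it suffices to show that $\psi_d$ can be removed by subtracting such functions.
\begin{itemize}
\item For $d\leq1$, $\psi_d$ is pluriharmonic.
\item For $d=2$, Theorem \ref{syz} gives $\Box\psi_2=0$. So $\psi_2$ is pluriharmonic up to a term $v\cdot Mu$ with $M$ skew.
\item For $d=3$, Theorem \ref{syz} gives $\Box\psi_3=\Box((g_3)_u\cdot Xu)$ for a constant traceless $X$.
\item For $d\geq4$ we use Proposition \ref{linear}.
\end{itemize}
The functions $v\cdot Mu$, $g_u\cdot Xu$ and $g_u\cdot Mg_v$ all have the form $\langle y,\Xi x\rangle$. The claim follows.

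After rescaling $f$, we may assume that the constant $c$ does not depend on $\tau$. Then the generating functions $g_\tau$ of $\phi_\tau$ near $p$ all solve the equation in \eqref{eqg}. Suppose that $g_\tau$ is pluriharmonic modulo $\tau^k$. Pluriharmonic functions are exact solutions, so the coefficient of $\tau^k$ solves the linearized equation. By the claim, a transformation $\exp(\tau^k\Xi)$ makes $g_\tau$ pluriharmonic modulo $\tau^{k+1}$.

We thus obtain a formal curve $\gamma(\tau)$ in $SL(E)$ such that $\gamma(\tau)\phi_\tau$ satisfies \eqref{integrable} formally at $p$. The Taylor coefficients of \eqref{integrable} at $p$ are analytic functions of $(\tau,\gamma)$, and finitely many of them generate the same ideal as all of them. By Artin's approximation theorem \cite{Art}, a formal solution of a finite system of analytic equations implies the existence of a convergent one with the same initial value. So $\gamma(\tau)$ can be chosen analytic. Then \eqref{integrable} holds near $p$, and hence on $M$, for all small $\tau$. \qed

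\subsection{Proof of Theorem \ref{shell}}

At the given point, $dx$ has image $TL=\R^n\times0$ and $dy$ vanishes on $TN$. The tangent space of $(x,y)$ is Lagrangian and contains $TL\times0$, so it equals $TL\times TL^\perp$. There is therefore a generating function $g=O(3)$, with $N=\{v=0\}$ and
\[
g(u,0)=0,\qquad g_v(u,0)=\nabla S(u),\qquad \det g_{uu}=\pm\det g_{vv}.
\]
In particular $(g_3)_{uu}=A(v)$. By Lemma \ref{unique}(3), $(g_3)_{vv}=P^TA(v)P$. This matrix is a Hessian, so the trilinear form $(a,b,e)\mapsto (Pb)^TA(a)Pe$ is symmetric in $a$ and $b$. This says that $AP=P^TA$, so $P$ is scalar by Lemma \ref{unique}(2). Thus $(g_3)_{vv}=\kappa A(v)$ with $\kappa$ real, and $\kappa^n=\pm1$ gives $\kappa=\pm1$.

Let $g^0$ be $g_{cc}$ if $\kappa=1$ and $g_{sp}$ if $\kappa=-1$, as in \eqref{canonical}. The functions $g$ and $g^0$ solve the same equation, have the same cubic part, and differ by $O(|v|^2)$. If they were different, the lowest homogeneous part of $g-g^0$ would contradict Corollary \ref{cauchy}. So $g=g^0$.

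It follows that \eqref{integrable} holds on $M$. The Lagrangian submanifolds traced by $x\pm\sqrt\kappa\,\hat y$ contain $L$. Near $N$ they therefore coincide with $L$ or with its complexification, and $\phi$ is canonical. \qed

\subsection{On the hypotheses}

\begin{example}\label{product}
Let $S(u)=S_1(u')+S_2(u'')$, where both summands are cubic forms with nonzero Hessian determinant. The sum of $g_{cc}$ for $S_1$ and $g_{sp}$ for $S_2$ generates an IAS that has the graph of $dS$ as a shell and is not canonical. So Theorem \ref{shell} needs some hypothesis on $C$, for every $n\geq2$. For $n=2$, the form $u_1^3+u_2^3$ has an open orbit and is therefore general. Thus Theorem \ref{shell} is false for $n=2$.
\end{example}

\begin{remark}\label{low}
Consider \eqref{KN} for symmetric matrices $\mu^l$, together with the condition $\tr X=0$. There are $n^2(n+1)/2$ unknowns and $n^2(n^2-1)/12+n$ equations, and the solutions $Z=M\nabla C$ account for $n(n-1)/2$ dimensions. For $n=3,4,5$, a general cubic form therefore has at least $6,10,10$ independent harmonic quartics. So the optimal bound in Theorem \ref{harm} lies between $6$ and $9$. We have not decided whether Theorems \ref{main}, \ref{deform} and \ref{shell} hold for $3\leq n\leq8$.
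\end{remark}

\section{Proof of Theorem \ref{harm}}

We first bound the degrees of the harmonic polynomials of a ternary cubic. Next we prove the theorem for $n=9$ by perturbing a sum of three ternary cubics. We then add variables one at a time.

Since $A^{-1}\nabla C=v/2$, the chain rule gives, for any function $\Phi(v,r)$,
\begin{equation}\label{chain}
\Delta_C\big(\Phi(v,C(v))\big)=\Big(\Delta_C\Phi+v\cdot\nabla\Phi_r+n\Phi_r+\tfrac32r\Phi_{rr}\Big)\Big|_{r=C},
\end{equation}
where on the right $\Delta_C$ and $\nabla$ act with $r$ fixed. In particular, if $\psi$ is harmonic and homogeneous of degree $e$,
\begin{equation}\label{ladder}
\Delta_C(C^j\psi)=j\big(n+e+\tfrac32(j-1)\big)C^{j-1}\psi .
\end{equation}

Suppose that the general cubic in $n$ variables has a nonzero harmonic form of degree $d$. By semicontinuity, every pencil $C_\eps$ whose initial member has nonzero Hessian determinant then admits a harmonic form
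\begin{equation}\label{family}
\psi_\eps=\psi^0+\eps\psi^1+\eps^2\psi^2+\cdots,\qquad\psi^0\neq0,
\end{equation}
of degree $d$. We shall exhibit pencils for which this is impossible.

\subsection{Ternary cubics}

Fix a sufficiently small transcendental number $t$, and put
\[
K=z_1z_2z_3+\tfrac t6(z_1^3+z_2^3+z_3^3),\qquad H=\det K'',\qquad G=(K'')^{-1}.
\]
The curves $K=0$ and $H=0$ are smooth and distinct. Let $\HH_d$ be the space of harmonic forms of degree $d$ for $K$.

\begin{lemma}\label{ternary}
$\HH_d=0$ unless $d\in\{0,1,4,9\}$.
\end{lemma}

\begin{proof}
We have $H\Delta_K=P+tU+t^2D$. Here $U=\sum U_a$ and $D=\sum D_a$ are the cyclic sums of
\[
U_1=-2z_1^2\partial_2\partial_3,\qquad D_1=z_2z_3\partial_1^2,
\]
and $P$ multiplies a monomial $z^\alpha$ of degree $d$ by $P(\alpha)=d^2+d-2|\alpha|^2$. The operators $U_a$ and $D_a$ shift exponents by $\delta_a$ and $-\delta_a$, where $\delta_1=(2,-1,-1)$ and so on cyclically.

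Call $\alpha=(i,j,k)$ \emph{resonant} if $P(\alpha)=0$. Put $\eta_a=\alpha_a-d/3$ and $T=d(d+3)/9$. Resonance is equivalent to each of the equations
\begin{equation}\label{res}
\textstyle\sum\eta_a^2=\frac32T,\qquad (3\eta_3)^2+3(i-j)^2=d(d+3),
\end{equation}
and it implies $P(\alpha\pm\delta_a)=\mp12(\eta_a\pm1)$. There are no resonant monomials for $d=2,3$. For $d=4$ and $d=9$, the resonant exponents are the permutations of $(3,1,0)$ and of $(6,3,0)$.

If two resonant integer triples with the same sum $d$ differ by $l(1,1,1)$ modulo $3$, then $3\mid l$. When $3\nmid d$, this holds because their squared norms differ by $2ld$ modulo $3$. When $d=3d'$, equation \eqref{res} gives $3\mid i-j$, and then $\eta_3^2\equiv d'(d'+1)$ modulo $3$. This forces $3\mid\eta_3$, so all entries of a resonant triple are congruent to $d'$.

Let $\Pi$ be the projection on the resonant monomials. Let $\mathcal S$ be $P^{-1}$ on the other monomials and $0$ on the resonant ones. Eliminating the nonresonant coordinates, we identify $\HH_d$ with the kernel of
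\[
\Pi(V-V\mathcal SV+V\mathcal SV\mathcal SV-\cdots)\Pi,\qquad V=tU+t^2D .
\]
Each power of $t$ shifts exponents by $-(1,1,1)$ modulo $3$. So this operator is $t^3\mathcal M+O(t^6)$, where
\[
\mathcal M=\Pi(U\mathcal SU\mathcal SU-U\mathcal SD-D\mathcal SU)\Pi .
\]
The determinant of $H\Delta_K$ in degree $d$ is a polynomial over $\Q$ in $t$. It therefore suffices to prove that $\mathcal M$ is invertible for $d\geq5$, $d\neq9$.

\smallskip\noindent\emph{Diagonal entries.} The diagonal entry $e$ at $\alpha$ is given by
\begin{multline*}
18e=\sum_{\mathrm{perm}}\frac{(i+1)(i+2)\,j(j+1)\,k(k-1)}{(\eta_1+1)(\eta_3-1)}\\
-3\sum_{\mathrm{cyc}}\frac{(i+1)(i+2)jk}{\eta_1+1}+3\sum_{\mathrm{cyc}}\frac{i(i-1)(j+1)(k+1)}{\eta_1-1}.
\end{multline*}
Put $\beta=1-\frac34T$ and $\varrho=\eta_1\eta_2\eta_3$. From $\sum\eta_a=0$ and \eqref{res} we get $\prod(\eta_a\pm1)=\varrho\pm\beta$ and
\[
\zeta:=\sum_a\Big(\frac1{\eta_a+1}-\frac1{\eta_a-1}\Big)=-\frac{2\beta(\beta+2)}{\varrho^2-\beta^2}.
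\]
Expanding in partial fractions, the first sum equals $-21T+T\zeta(3\beta+2T-T^2/\beta)$. The other two terms add up to $27T-3T\zeta(T+\beta)$. Hence
\[
e=\frac T3\cdot\frac{16\varrho^2-T^3-(T-4)(9T-4)}{16(\varrho^2-\beta^2)} .
\]
Now $27(T^3-16\varrho^2)=16\prod_{a<b}(\eta_a-\eta_b)^2\geq0$, and $T>4$ for $d\geq5$. So the numerator is negative and $e\neq0$.

\smallskip\noindent\emph{Off-diagonal entries.} These shift exponents by a permutation of $(3,-3,0)$ or by $3\delta_a$.

If $\alpha$ and $\alpha+(3,-3,0)$ are both resonant, then $j=i+3$, and \eqref{res} becomes $(2d+3)^2-(6\eta_3)^2=117$. So $d\in\{4,9,28\}$. For $d=28$ we have $\alpha=(3,6,19)$. The paths $U_1U_1U_3$, $U_1U_3U_1$, $U_3U_1U_1$, $U_1D_2$, $D_2U_1$, read from left to right, contribute
\[
\tfrac{120}{416}\,(-1197+1900-630+247-320)=0 .
\]
So all entries of this kind vanish in the degrees under consideration.

If $\alpha$ and $\alpha+3\delta_a$ are both resonant, then $\eta_a=-3$ at the first and $\eta_a=3$ at the second. A monomial on a directed cycle of such shifts would have $\eta=(3,0,-3)$ up to order, and hence $d=9$. So $\mathcal M$ is triangular in a suitable order, with nonzero diagonal.
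\end{proof}

Let $R=\C[z_1,z_2,z_3]$, and let $\NN\subset R$ be the space of polynomials $\psi$ such that all $\Delta_K^j\psi$ are polynomials. Since $\Delta_K$ lowers degrees, \eqref{ladder} and Lemma \ref{ternary} give
\[
\NN=\C[K]\oplus\NN',\qquad\NN'=\bigoplus_{j\geq0}K^j(\HH_1\oplus\HH_4\oplus\HH_9).
\]
Let $\Gamma$ be the irreducible variety of pairs $(z,\xi)$ of nonzero vectors with $K''(z)\xi=0$. On $\Gamma$, the matrix $\adj K''(z)$ is a nonzero multiple of $\xi\xi^T$. For $\psi\in R$, let $\xi(\psi)=\xi\cdot\nabla\psi(z)$, a function on $\Gamma$. Finally, let $\QQ\subset R[1/H]/R$ be the span of the classes of the functions $K^jG^{ab}$.

\begin{lemma}\label{flex}
\
\begin{enumerate}
\item The map $\psi\mapsto\xi(\psi)$ is zero on $\C[K]$ and injective on $\NN'$.
\item If $\psi\in\NN$ and $G\psi''G$ is polynomial, then $\deg\psi\leq1$.
\item If $\psi\in\C[K](\HH_0\oplus\HH_9)$ and the entries of $G\psi''G$ have classes in $\QQ$, then $\psi\in\C[K]$.
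\item The classes of $K^jz_az_bG^{ab}$, for $j\geq0$ and $a\leq b$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The nine flexes of $K$ give the points $z=(1,0,-\rho)$, $\xi=(1,t/\rho,\rho)$ of $\Gamma$, with $\rho^3=1$, and their cyclic permutations. We claim that, for nonzero $\psi\in\HH_e$,
\begin{itemize}
\item if $e=1$ or $4$, then $\xi(\psi)$ does not vanish at all the flexes;
\item if $e=9$, then $\xi(\psi)$ does not vanish to second order along $\Gamma$ at all the flexes.
\end{itemize}
The conditions to be excluded are linear in $\psi$ and continuous in $t$ near $0$. So it is enough to check the claim for $t=0$, where $\psi$ is a combination of resonant monomials. On the component $z_2=0$ of the Hessian curve we have $\xi=(z_1,0,-z_3)$. There
\[
\xi(\psi)=(a-b)\big(c_1z_1^az_3^b-c_2z_1^bz_3^a\big),\qquad (a,b)=(1,0),\ (3,1),\ (6,3).
\]
A nonzero binomial of the first two kinds cannot vanish at the three points $(1,0,-\rho)$. One of the third kind has no multiple zero with $z_1z_3\neq0$. The other two lines take care of the remaining coefficients, and the claim is proved.

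We have $2\xi(K)=z^TK''\xi=0$. A nonzero homogeneous element of $\NN'$ is a power of $K$ times a nonzero element of $\HH_1$, of $\HH_4\oplus K\HH_1$ or of $\HH_9$. Since $K$ vanishes at the flexes, (1) follows from the claim.

In (2) and (3) we may assume that $\psi$ is homogeneous. If $G\psi''G$ is polynomial, then $(\deg\psi-1)\xi(\psi)=z^T\psi''\xi=0$. So either $\deg\psi\leq1$, or $\psi$ is a multiple of some $K^j$. But $G(K^j)''G$ is $jK^{j-1}G$ plus a polynomial matrix. This proves (2).

For (3), we may now assume that $\psi=K^j\chi$ with $\chi\in\HH_9$. By degrees, $G\psi''G$ is $K^{j+2}Y$ plus a polynomial matrix, where the entries of $Y$ are linear combinations of those of $G$. Then $K''YK''$ is polynomial, because $K$ is prime to $H$. On $\Gamma$ we get
\[
(3j+8)\,\xi(\chi)=K^2\,z^T(K''YK'')\xi ,
\]
and the claim gives $\chi=0$.

For (4), different $j$ give different degrees. A relation with fixed $j$ gives a conic containing the points $(z_1\xi_1:z_2\xi_2:z_3\xi_3)$, for all $(z,\xi)\in\Gamma$. The flexes give three such points on each coordinate line, so there is no such conic.
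\end{proof}

\subsection{Nine variables}

Let $v=(v_1,v_2,v_3)$ with $v_a=(v_a^1,v_a^2,v_a^3)\in\C^3$, the index $a$ being taken modulo $3$. We write $K_a$, $H_a$, $G_a$, $R_a$, $\NN_a$, $\Gamma_a$ for the previous objects in the variable $v_a$, and $\psi_{ab}$ for the blocks of a Hessian. Consider the pencil
\[
C_\eps=K_1+K_2+K_3+\eps(\pi_1+\pi_2+\pi_3),\qquad\pi_a=\tfrac12\sum_iv_a^i(v_{a+1}^i)^2 .
\]
Its operator is $\Delta_0+\eps\sum\DD_a+\eps^2\sum\DD_{ab}+\cdots$. Here $\Delta_0=\sum\Delta_{K_a}$ and, with $G=G_1\oplus G_2\oplus G_3$,
\[
\DD_a\psi=-\tr(G\pi_a''G\psi''),\qquad\DD_{ab}\psi=\tr(G\pi_a''G\pi_b''G\psi'').
\]
Putting $\Lambda=(\pi_1)_{12}=\operatorname{diag}(v_2^1,v_2^2,v_2^3)$, we have
\begin{equation}\label{D1}
\DD_1\psi=-\tr\big(G_2(\pi_1)_{22}G_2\psi_{22}\big)-2\tr(G_1\Lambda G_2\psi_{21}).
\end{equation}
Denote by $[\,\cdot\,]$ the image of a function in
\[
(R_1[1/H_1]/R_1)\otimes(R_2[1/H_2]/R_2)\otimes R_3[1/H_3].
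\]
For every polynomial $\psi$ we have $[\Delta_0\psi]=[\DD_2\psi]=[\DD_3\psi]=0$. We assume that \eqref{family} exists with $d\geq2$, and derive a contradiction.

\medskip\noindent\emph{Step 1: the form of $\psi^0$.} If $\Delta_0\psi=0$, then $\Delta_{K_a}\psi$ has no pole along $H_a$. So it is a polynomial, and it is again killed by $\Delta_0$. Hence
\begin{equation}\label{kernel}
\ker\Delta_0\subset\NN_1\otimes\NN_2\otimes\NN_3 .
\end{equation}
The equation of order $\eps$ gives $[\DD_1\psi^0]=0$. By \eqref{D1}, the product $(\xi_1^T\Lambda\xi_2)(\xi_1^T\psi^0_{12}\xi_2)$ vanishes on $\Gamma_1\times\Gamma_2\times\C^3$. The first factor is not identically zero. So, by Lemma \ref{flex}(1), $\psi^0$ has no component in $\NN_1'\otimes\NN_2'\otimes\NN_3$. By cyclic symmetry,
\[
\psi^0=\chi_0+\chi_1+\chi_2+\chi_3,\qquad\chi_0\in\C[K_1,K_2,K_3],\quad\chi_a\in\NN_a'\otimes\C[K_{a+1},K_{a+2}],
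\]
and each summand is killed by $\Delta_0$.

Call \emph{class} the multidegree in $(v_1,v_2,v_3)$ modulo $3$. The operator $\Delta_0$ preserves classes, and $\DD_a$ adds $\gamma_a=e_a-e_{a+1}$. By \eqref{kernel}, no nonzero element of $\ker\Delta_0$ has a class with an entry equal to $2$.

For a primitive cube root of unity $\rho$, the substitution $v_a\mapsto\rho^{-a}v_a$, $\eps\mapsto\rho^{-1}\eps$ preserves $C_\eps$. Replace $\psi_\eps$ by a component in one of its eigenspaces, and permute the blocks cyclically if necessary. We may then assume that $\psi^0$ has a single class $\mathbf c$, and that either $\mathbf c=0$, or $\mathbf c=e_1$ and $\psi^0=\chi_1$.

\medskip\noindent\emph{Step 2: the obstruction of second order.} This step uses only that the second entry of $\mathbf c$ is $0$. Write
\[
\psi^0-\chi_2=\Phi(v_1,K_1+K_2,v_3),
\]
where $\Phi(v_1,r,v_3)$ is a polynomial whose coefficients, as functions of $v_1$, lie in $\NN_1$. Put $\Theta=G_1\Phi_{11}G_1$, the derivatives being taken with $r$ fixed. We show that
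\begin{equation}\label{obstruction}
\begin{gathered}
\mbox{the coefficients of the entries of $\Theta$ have classes in $\QQ_1$,}\\
\mbox{and $\Theta$ is polynomial if $\chi_2=0$.}
\end{gathered}
\end{equation}

Apply \eqref{chain} to the cubic $K_1+K_2+\eps\pi_1$ in six variables. The first diagonal block of its inverse Hessian is $G_1+\eps^2G_1\Lambda G_2\Lambda G_1+O(\eps^3)$, and nothing else on the right of \eqref{chain} depends on $\eps$. So the operator of $K_1+K_2+K_3+\eps\pi_1$ sends $\Phi(v_1,K_1+K_2+\eps\pi_1,v_3)$ to $\eps^2\tr(\Theta\Lambda G_2\Lambda)+O(\eps^3)$. In other words,
\begin{equation}\label{compare}
\begin{aligned}
\Delta_0(\pi_1\Phi_r)+\DD_1(\psi^0-\chi_2)&=0,\\
[\DD_1(\pi_1\Phi_r)+\DD_{11}(\psi^0-\chi_2)]&=[\tr(\Theta\Lambda G_2\Lambda)],
\end{aligned}
\end{equation}
where $r=K_1+K_2$.

Write the component of $\psi^1$ of class $\mathbf c+\gamma_1$ as $\pi_1\Phi_r+\tilde\psi$. The $\gamma_a$ are distinct, so the equation of order $\eps$ gives $\Delta_0\tilde\psi=-\DD_1\chi_2$. The second entry of $\mathbf c+\gamma_1$ is $2$. Hence $\tilde\psi=0$ if $\chi_2=0$.

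In general, \eqref{D1} shows that the dependence of $\DD_1\chi_2$ on $v_1$ lies in the space $\C[K_1]\HH_1$, which is invariant under $\Delta_{K_1}$. The argument for \eqref{kernel} then gives $\tilde\psi\in\NN_1\otimes R_2\otimes R_3$. The components of $\tilde\psi$ in the other summands $\C[K_1]\HH_e$ of $\NN_1$ are killed by $\Delta_0$, so they vanish. Thus $\tilde\psi\in\C[K_1]\HH_1\otimes R_2\otimes R_3$.

Now take the equation of order $\eps^2$ in the class $\mathbf c+2\gamma_1$. We have $\gamma_a+\gamma_b=2\gamma_1$ only for $(a,b)=(1,1),(2,3),(3,2)$. In $(\DD_{23}+\DD_{32})\psi^0$, the only term containing both $G_1$ and $G_2$ is
\[
2\tr\big(G_2(\pi_2)_{23}G_3(\pi_3)_{31}G_1\psi^0_{12}\big).
\]
Its image under $[\,\cdot\,]$ is zero. Indeed, each $\chi_a$ depends on $v_1$ only through $K_1$, or on $v_2$ only through $K_2$, and $G_b\nabla K_b=v_b/2$ has no pole. Using \eqref{compare}, we are left with
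\[
[\tr(\Theta\Lambda G_2\Lambda)]=-[\DD_1\tilde\psi+\DD_{11}\chi_2].
\]

The right side is zero if $\chi_2=0$. In general it lies in $\QQ_1$ with respect to the first factor. This is because $\Lambda$ does not depend on $v_1$, $\chi_2$ depends on $v_1$ only through $K_1$, and the entries of
\[
K_1^jG_1,\qquad G_1\nabla(K_1^j\ell),\qquad G_1(K_1^j)''G_1\qquad(\ell\mbox{ linear})
\]
have classes in $\QQ_1$, while $G_1\nabla K_1^j$ is polynomial. The left side is the image of $\sum_{i,j}\Theta^{ij}v_2^iv_2^jG_2^{ij}$. Expand $\Theta$ in powers of $r=K_1+K_2$, and apply Lemma \ref{flex}(4) in the variable $v_2$. Starting from the highest power of $K_2$, and using that $K_1\QQ_1\subset\QQ_1$, we obtain \eqref{obstruction}.

\medskip\noindent\emph{Step 3: conclusion.} By cyclic symmetry, Step 2 applies to the blocks $a,a+1$ whenever the entry $a+1$ of $\mathbf c$ is $0$.

If $\mathbf c=0$, it applies for every $a$. By \eqref{obstruction} and Lemma \ref{flex}(3), $\chi_1=\chi_2=\chi_3=0$. The second part of \eqref{obstruction} and Lemma \ref{flex}(2) then show that $\psi^0$ depends on $K_a$ and $K_{a+1}$ only through their sum. So $\psi^0$ is a multiple of $C_0^j$.

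If $\mathbf c=e_1$, Step 2 applies for $a=1$ and $a=2$, with $\chi_{a+1}=0$. By Lemma \ref{flex}(2), $\psi^0$ is linear in $v_1$ when $K_1+K_2$ and $v_3$ are fixed. Likewise it depends on $K_2$ and $K_3$ only through their sum. So $\psi^0=\ell(v_1)C_0^j$ with $\ell$ linear.

In both cases \eqref{ladder} forces $j=0$, which contradicts $d\geq2$. This proves Theorem \ref{harm} for $n=9$.

\subsection{Adding a variable}

Let $C$ be a general cubic form in $m\geq9$ variables, and assume that Theorem \ref{harm} holds for it. Write $\Delta=\Delta_C$ and $G=A^{-1}$.

\begin{lemma}\label{quadric}
There is a quadratic form $q$ such that:
\begin{enumerate}
\item for each linear form $\ell\neq0$, $G(\nabla q,\ell)$ is not $\Delta$ of a cubic form;
\item $G(\nabla q,\nabla q)$ is not $\Delta$ of a quartic form.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each property holds for $q$ in a nonempty Zariski open set. Let $Q=q''$, and regard its rows $Q_i$ as $1$-forms.

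Suppose that $G(\nabla q,\ell)=\Delta F$. By Theorem \ref{syz}, the symmetric product of $\nabla q$ and $\ell$ equals $F''+AX+X^TA$, with $X$ constant. Differentiating and skew-symmetrizing, we get $dq\wedge\ell=\sum dC_l\wedge\mu^l$ for constant $1$-forms $\mu^l$. This linear system in $(\ell,\mu)$ always has the solution $\ell=0$, $\mu^l=dv_l$. By semicontinuity, it suffices to find one pair $(C,q)$ for which all solutions are multiples of this one.

Take $6C=\sum v_i^3+\sigma^3$, where $\sigma=\sum v_i$, and take $q$ general. With $\mu^0=\sum\mu^l$, the system is
\[
Q_i\wedge\ell=dv_i\wedge\mu^i+d\sigma\wedge\mu^0 .
\]
Hence $\ell\in\langle Q_i,dv_i,d\sigma\rangle$ for all $i$, so $\ell=a\,d\sigma$. Next, $aQ_i+\mu^0\in\langle dv_i,d\sigma\rangle$ for all $i$. Subtracting two of these relations gives $a=0$, and then $\mu^0\in\langle d\sigma\rangle$. So each $\mu^i$ is a multiple of $dv_i$, and the multiples are equal. This proves (1).

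Suppose now that $G(\nabla q,\nabla q)=\Delta F$. Then $\nabla q\nabla q^T=F''+AY+Y^TA$, with $Y$ linear. Write the rows of $Y$ as $\nabla Z^l+W^lv$, with $W^l$ skew, and apply the linearized curvature operator
\[
T\mapsto T_{il,jk}+T_{jk,il}-T_{ik,jl}-T_{jl,ik}.
\]
It kills symmetrized gradients. So it kills $F''$, and also the contribution of the $W^l$, which is the symmetrized gradient of $2\sum C_lW^lv$. Therefore the tensor $Q_{ik}Q_{jl}-Q_{il}Q_{jk}$ lies in a fixed space, parametrized by $Z$, of dimension at most $m^2(m+1)/2$. As $q$ varies, these tensors span the space of algebraic curvature tensors. Its dimension is $m^2(m^2-1)/12$, which is larger since $m>7$. This proves (2).
\end{proof}

We now prove the theorem for $n=m+1$. Degrees $2$ and $3$ are excluded by Theorem \ref{syz}. This is immediate for degree $2$. In degree $3$ we get $\psi''=AX+X^TA$, with $X$ constant and traceless. The symmetry of the third derivatives of $\psi$ gives $AX=X^TA$, so $X=0$ by Lemma \ref{unique}(2).

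So let $d\geq4$, and suppose that \eqref{family} exists for the pencil
\[
C_\eps=C(v)+\tfrac16w^3+\eps wq(v).
\]
Its operator is $\Delta_0+\eps\Delta_1+\cdots$, where
\[
\Delta_0=\Delta+\frac1w\partial_w^2,\qquad\Delta_1\psi=-w\tr(GQG\psi_{vv})-\frac2wG(\nabla q,\nabla_v\psi_w).
\]
Write $\psi^r=\sum_ew^{d-e}\psi^r_e(v)$, with $\psi^r_e$ of degree $e$. The lowest nonzero coefficient of an element of $\ker\Delta_0$ is harmonic for $C$, so it has $e\leq1$. Using the symmetry $w\mapsto\rho w$, $\eps\mapsto\rho^{-1}\eps$, we may assume that $\psi^r_e=0$ unless $e+r\equiv e_0$ modulo $3$. Here $e_0$ is $0$ or $1$, and $\psi^0_{e_0}\neq0$.

\smallskip\noindent\emph{The case $e_0=1$.} Put $\psi^0_1=\ell$. By \eqref{ladder}, $\psi^0_4=aC\ell$ with $a=-(d-1)(d-2)/(m+1)$. We have
\[
\tr\big(GQG(C\ell)''\big)=\ell\Delta q+G(\nabla q,\ell)=\Delta(q\ell)-G(\nabla q,\ell).
\]
So the coefficient of $w^{d-3}$ in $\Delta_0\psi^1+\Delta_1\psi^0=0$ reads
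\[
\Delta(\psi^1_3-aq\ell)+d(d-1)\psi^1_0+\big(a-2(d-1)\big)G(\nabla q,\ell)=0 .
\]
Since $\Delta C=m$ and $a<0$, this contradicts Lemma \ref{quadric}(1).

\smallskip\noindent\emph{The case $e_0=0$.} By \eqref{ladder}, we may take $\psi^0=\sum a_jw^{d-3j}C^j$, with $a_0=1$ and $(-1)^ja_j\geq0$. Write $\psi^0=\Phi(w,C_0)$, where $C_0=C+w^3/6$. The $(w,w)$ entry of the inverse Hessian of $C_\eps$ is $w^{-1}+\eps^2w^{-2}G(\nabla q,\nabla q)+O(\eps^3)$. So, by \eqref{chain}, the difference $\psi_\eps-\Phi(w,C_\eps)=\eps\tilde\psi^1+\eps^2\tilde\psi^2+\cdots$ satisfies $\Delta_0\tilde\psi^1=0$. As $\tilde\psi^1$ only has coefficients with $e\equiv2$, it vanishes. The next order gives
\[
\Delta_0\tilde\psi^2=-w^{-2}\,\Phi_{ww}\,G(\nabla q,\nabla q).
\]
Differentiation in $w$ with $C_0$ fixed is the operator $\partial_w-\frac12w^2\partial_C$. Hence the coefficient of $w^{d-2}$ in $\Phi_{ww}$ is
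\[
b=d(d-1)-(d-2)a_1+\tfrac12a_2>0 .
\]
Taking the coefficient of $w^{d-4}$, we obtain
\[
\Delta\tilde\psi^2_4+(d-1)(d-2)\tilde\psi^2_1=-b\,G(\nabla q,\nabla q).
\]
By \eqref{ladder}, every linear form is $\Delta$ of a quartic form. So this contradicts Lemma \ref{quadric}(2), and the proof of Theorem \ref{harm} is complete. \qed

\end{document}
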